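\documentclass[11pt,letterpaper]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{Theorem}[definition]{Theorem}
\newtheorem{Proposition}[definition]{Proposition}
\newtheorem{Lemma}[definition]{Lemma}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{question}[definition]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tO}{\widetilde O}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{STEP #1: #2.}}
\setlist[enumerate,1]{label=(\roman*),leftmargin=3em}
\let\epsilon\varepsilon
\let\phi\varphi

\title{A counterexample to the closed-universe recollapse conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

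\begin{document}

\begin{abstract}
We disprove the closed-universe recollapse conjecture of Barrow, Galloway and Tipler in its formulation by energy conditions. We construct smooth, inextendible, globally hyperbolic spacetimes with Cauchy surface $S^3$ or $S^2\times S^1$ which emerge from a big bang, satisfy the dominant and strong energy conditions, have positive principal pressures, and are future causally geodesically complete. They contain no maximal Cauchy surface, and the pressures can be made an arbitrarily small fraction of the density. We also show that every closed orientable $3$-manifold is the Cauchy surface of a spacetime with such matter which, outside a thin tube around a knot, is an ever-expanding Friedmann universe. The main tool is a way of replacing a cosmic string by a thin cylinder of matter with positive pressure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

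\subsection{Background}

A spacetime is called \emph{cosmological} if it has compact Cauchy surfaces and obeys the strong energy condition. By the theorem of Hawking and Penrose \cite{HP}, a generic cosmological spacetime is singular. Bartnik \cite{Bartnik} conjectured that static products are the only timelike complete exceptions. Ohanyan \cite{Ohanyan} recently reduced this to the existence of a $p$-harmonic temporal function; see \cite{GLO,Minguzzi} for related work.

Statements of this type provide an incomplete geodesic in one of the two time directions. In an expanding universe the big bang already accounts for it, and nothing is learned about the future. The corresponding one-sided problem is to decide which closed universes must also come to an end.

The Friedmann models suggest that the answer is topological. For matter with nonnegative pressure, the flat and hyperbolic models expand forever, while the spherical ones recollapse. In general, a slice of maximal expansion has nonnegative scalar curvature by the Gauss equation, which most $3$-manifolds do not allow. The following conjecture asserts that the basic topologies which permit recollapse also enforce it.

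\begin{conjecture}[Closed-universe recollapse conjecture]\label{conj}
Let $(M,g)$ be a globally hyperbolic spacetime with Cauchy surface $S^3$ or $S^2\times S^1$ which satisfies the dominant and strong energy conditions and has nonnegative pressures. Then:
\begin{enumerate}
\item The lengths of the timelike curves in $M$ are bounded.
\item If $(M,g)$ is maximally extended, it expands from an initial singularity to a maximal Cauchy surface and then contracts to a final singularity.
\end{enumerate}
\end{conjecture}

The strong form (ii) goes back to Barrow--Tipler \cite{BT} and Barrow--Galloway--Tipler \cite{BGT}; see also Marsden--Tipler \cite{MT}. For the weak form (i), see Burnett \cite{Burnett94,Burnett95}. The hypotheses vary slightly in the literature: sometimes only the sum of the pressures is assumed nonnegative, and sometimes a regularity condition on the matter is added. These differences will not matter here.

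The conjecture has been supported by theorems in two symmetry classes. Lin and Wald \cite{LW1,LW2} proved that homogeneous models of Bianchi type IX cannot expand forever, and Burnett \cite{Burnett95} proved (i) in spherical symmetry. Both results rest on energy conditions alone, with no equation of state. Calogero and Heinzle \cite{CH} found ever-expanding Bianchi IX models obeying the dominant and strong energy conditions. Their average pressure is negative, so they do not contradict Conjecture \ref{conj}.

\subsection{Main results}

We show that both forms of the conjecture are false, even for matter which is arbitrarily close to dust.

\begin{definition}[Ordinary matter]
Let $0<\epsilon\le1/3$. A spacetime is \emph{$\epsilon$-ordinary} if at each point there is an orthonormal frame in which the Einstein tensor takes the form
\[
G=\diag(\rho,p_1,p_2,p_3),\qquad 0<p_1,p_2,p_3\le\epsilon\rho.
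\]
\end{definition}

Such a spacetime satisfies the dominant energy condition, and both $G$ and $\Ric$ are positive definite. Thus all the energy conditions in Conjecture \ref{conj} hold strictly. Our main theorem is proved in Section \ref{sec:complete}.

\begin{Theorem}[Future complete closed universes]\label{thm:A}
Let $\Sigma$ be $S^3$, $S^2\times S^1$, or any other closed orientable $3$-manifold with a smooth circle action without fixed points. For every $\epsilon\in(0,1/3]$ there is a smooth $\epsilon$-ordinary metric $g$ on $M=(0,\infty)\times\Sigma$ such that the slices $\Sigma_\tau=\{\tau\}\times\Sigma$ are spacelike Cauchy surfaces and the following hold.
\begin{enumerate}
\item $(M,g)$ is future timelike and null geodesically complete.
\item For large $\tau$ the slices $\Sigma_\tau$ have positive mean curvature, and their volume tends to infinity. There is no maximal Cauchy surface.
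\item Every past-directed timelike curve issuing from a point has finite length, and $|\Scal|\to\infty$ uniformly as $\tau\to0$.
\item $(M,g)$ is $C^2$-inextendible.
\end{enumerate}
\end{Theorem}

This covers all spherical space forms. Our second result, proved in Section \ref{sec:all}, shows that no choice of orientable spatial topology can restore the conjecture.

\begin{Theorem}[Eternal expansion in every topology]\label{thm:B}
Let $\Sigma$ be a closed orientable $3$-manifold. There is a knot $\mathcal K\subseteq\Sigma$ such that for every neighborhood $W$ of $\mathcal K$ and every $\epsilon\in(0,1/3]$, the manifold $(0,\infty)\times\Sigma$ carries a smooth $\epsilon$-ordinary metric with the following properties.
\begin{enumerate}
\item The slices $\Sigma_\tau$ are spacelike Cauchy surfaces, and $|\Scal|\to\infty$ uniformly as $\tau\to0$.
\item On $(0,\infty)\times(\Sigma\setminus W)$, it is an ever-expanding Friedmann metric with hyperbolic slices and a perfect fluid with linear equation of state.
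\item The curves $\tau\mapsto(\tau,y)$, $y\notin W$, are future complete timelike geodesics up to parametrization. There is no maximal Cauchy surface.
\end{enumerate}
\end{Theorem}

\subsection{Discussion and outlook}

Let us explain the mechanism informally. Topology ceases to constrain curvature once conical singularities are allowed. For example, the $2$-sphere with five cone points of angle $\pi$ is hyperbolic. Expanding spacetimes over hyperbolic cone surfaces are familiar from $(2+1)$-gravity \cite{BG}. In four dimensions, however, a conical singularity is a cosmic string, whose longitudinal pressure equals $-\rho$.

We obtain the deficit angle from the gravitational field instead. Outside a static cylinder with small mass $\sigma$ per unit length, the metric is that of Levi-Civita. At each scale it is almost a flat cone, but the cone angle decreases by an amount of order $\sigma^2$ whenever the radius is doubled. This is the growth of Thorne's C-energy \cite{Thorne}. A cylinder of radius $\exp(-c\sigma^{-2})$ therefore produces a deficit angle of order one, with arbitrarily small mass and with positive pressures. That the deficit angle of a thin source is not determined by its mass per unit length was observed by Geroch and Traschen \cite{GT}. In Section \ref{sec:fill} we construct suitable cylinders explicitly and insert them into time-dependent backgrounds.

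Completeness requires a balance. Clocks on the axis run slow by a factor $\exp(-c/\sigma)$, while proper time elsewhere grows roughly like $e^\tau$. We therefore want $\sigma$ to decay more slowly than $1/\tau$. On the other hand, in our background the cylinders have to supply energy to their surroundings at a rate of at least $\sigma^2$, which must be integrable. We take $\sigma\sim\tau^{-9/10}$, and release the energy by letting the cone angles open slowly.

As in Conjecture \ref{conj}, our matter is specified by pointwise conditions on $G$. We do not claim that it obeys a given equation of state, and the versions of the conjecture for vacuum \cite{BGT} or for specific matter models are not decided here. In Theorem \ref{thm:A} the density on the axes is unbounded as $\tau\to\infty$. In Theorem \ref{thm:B} we make no completeness claim inside the tube. All our examples are past incomplete, in agreement with Bartnik's conjecture.

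\begin{question}
Does Theorem \ref{thm:A} hold for every closed $3$-manifold? Does Conjecture \ref{conj}(i) hold to the future of a Cauchy surface if the density is bounded there?
\end{question}

\subsection{Notation and conventions}

Manifolds are connected. Spacetimes are four-dimensional with signature $(+,-,-,-)$. The cosmological constant is zero, and $G=\Ric-\frac12\Scal\,g$ is identified with the stress-energy tensor. The dominant energy condition is $G(v,w)\ge0$ for future causal $v,w$, the strong energy condition is $\Ric(v,v)\ge0$ for timelike $v$, and nonnegative pressure means $G(v,v)\ge0$ for spacelike $v$. A dot denotes $\partial_\tau$ and a prime denotes $\partial_x$. The letters $c,C$ stand for positive constants which may change from line to line, and $f_1\asymp f_2$ means $cf_2\le f_1\le Cf_2$.

\section{Preliminaries}

We use the standard reduction along a spacelike Killing field \cite{Geroch,Moncrief}. Let $(B,h)$ be a Riemannian surface with Gauss curvature $K$. Let $\theta$ be a connection form on a principal $S^1$- or $\R$-bundle over $B$, with $d\theta=b\,\mathrm{vol}_h$. For functions $\lambda,\nu,\psi$ on $(0,\infty)\times B$, consider
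\begin{equation}\label{eq:ansatz}
g=e^{-2\psi}\big(e^{2\nu}d\tau^2-e^{2\lambda}h\big)-e^{2\psi}\theta^2.
\end{equation}
Take an orthonormal frame with $e_0$ parallel to $\partial_\tau$, with $e_1,e_2$ parallel to the horizontal lifts of an $h$-orthonormal frame, and with $e_3$ vertical. We put
\[
S_{ab}:=e^{2\nu-2\psi}G(e_a,e_b),\qquad V:=e^{\lambda-\nu}.
\]
Below, $i,j\in\{1,2\}$, and $d$, $\nabla$, $\Delta$ and norms refer to $(B,h)$.

\begin{Lemma}[The Einstein tensor]\label{lem:einstein}
If $b=0$, then $S_{03}=S_{i3}=0$ and
\begin{align*}
S_{00}&=V^{-2}U_{00}+\dot\lambda^2-\dot\psi^2,\\
S_{ij}&=V^{-2}U_{ij}-(\ddot\lambda-\dot\nu\dot\lambda+\dot\lambda^2+\dot\psi^2)h_{ij},\\
S_{33}&=V^{-2}U_{33}-2(\ddot\lambda-\ddot\psi)-(\dot\lambda-\dot\psi)(3\dot\lambda-\dot\psi-2\dot\nu),\\
S_{0i}&=-V^{-1}J_i,\qquad J:=d\dot\lambda-\dot\lambda\,d\nu+2\dot\psi\,d\psi.
\end{align*}
Here the \emph{static part} $U=U[\lambda,\nu,\psi]$ is the block diagonal matrix with entries
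\begin{align*}
U_{00}&=K-\Delta\lambda-|d\psi|^2,\qquad U_{33}=-K+\Delta(\lambda+\nu-2\psi)+|d\nu-d\psi|^2,\\
U_{ij}&=\big(\Delta\nu+|d\nu|^2-\langle d\lambda,d\nu\rangle+|d\psi|^2\big)h_{ij}-\nabla_i\nabla_j\nu-\nu_i\nu_j+\lambda_i\nu_j+\lambda_j\nu_i-2\psi_i\psi_j.
\end{align*}
For general $b$, put $\varpi:=be^{\nu+2\psi-2\lambda}$. Then $\frac14\varpi^2\diag(-1,-1,-1,3)$ is added to $S$, and the covector $(S_{i3})$ has norm $\frac12V^{-1}|d\varpi+2\varpi\,d\psi|$.
\end{Lemma}

\begin{proof}
Let $\gamma=e^{2\nu}d\tau^2-e^{2\lambda}h$. For $b=0$, the reduction formulas state that the horizontal part of $G$ is
$G_\gamma-2D\psi\otimes D\psi+\gamma^{-1}(D\psi,D\psi)\gamma$,
where $D\psi$ is the full differential, and that $\Ric(e_3,e_3)=e^{2\psi}\,\mathrm{div}_\gamma\,\mathrm{grad}_\gamma\psi$. The slices of $\gamma$ have metric $\hat h=e^{2\lambda}h$ and are umbilic with principal curvature $\kappa=e^{-\nu}\dot\lambda$. By the Gauss, Codazzi and Riccati equations, the normal, mixed and tangential parts of $G_\gamma$ are
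\[
K_{\hat h}+\kappa^2,\qquad -d\kappa,\qquad e^{-\nu}\big((\Delta_{\hat h}e^\nu)\hat h-\mathrm{Hess}_{\hat h}e^\nu\big)-(e^{-\nu}\dot\kappa+\kappa^2)\hat h.
\]
Expanding these gives $S_{00}$, $S_{0i}$ and $S_{ij}$. The entry $S_{33}$ follows from $2\Ric_{33}=G_{33}+G_{00}-G_{11}-G_{22}$. The terms involving $b$ are the usual Kaluza--Klein terms: the diagonal ones are quadratic in $e^\psi d\theta$, and $\Ric(e_3,\cdot)$ on horizontal vectors is, up to sign, $\frac12e^{-2\psi}$ times the divergence of $e^{3\psi}d\theta$ with respect to $e^{-2\psi}\gamma$.
\end{proof}

\begin{definition}[Admissibility]
We call $S$ \emph{$\epsilon$-admissible} if it is positive definite and its spatial block $(S_{ab})_{1\le a,b\le3}$ is at most $\epsilon S_{00}\Id$.
\end{definition}

\begin{Lemma}[Admissible implies ordinary]\label{lem:algebra}
If $S$ is everywhere $\epsilon$-admissible with $\epsilon\le1/6$, then $g$ is $2\epsilon$-ordinary and $|\Scal|\ge\frac12e^{2\psi-2\nu}S_{00}$.
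\end{Lemma}

\begin{proof}
Since $S$ is positive definite, there is a $g$-orthonormal frame $f_0,\dots,f_3$ in which it equals $\diag(\rho,p_1,p_2,p_3)$ with positive entries. For $a\ge1$, the plane spanned by $f_0$ and $f_a$ contains a unit vector $v=sf_0+tf_a$ orthogonal to $e_0$. As $t^2-s^2=1$, we get $p_a\le S(v,v)\le\epsilon S_{00}$. Moreover $\rho\ge\mathrm{tr}_gS\ge(1-3\epsilon)S_{00}\ge S_{00}/2$, and $\mathrm{tr}_gG=-\Scal$.
\end{proof}

We also use two classical facts. First, if $\Sigma$ is compact, the slices of any smooth metric $n^2d\tau^2-g_\tau$ on $(0,\infty)\times\Sigma$ are Cauchy surfaces. The second is the following consequence of Hawking's theorem; cf.\ \cite{MT}.

\begin{Lemma}[Maximal slices force a finite lifetime]\label{lem:maximal}
If $\Ric(v,v)>0$ for all timelike $v$ and there is a compact spacelike maximal Cauchy surface, then the lengths of timelike curves are bounded.
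\end{Lemma}

\begin{proof}
By the Raychaudhuri equation, a nearby parallel surface to the future has negative mean curvature, and one to the past has positive mean curvature. Hawking's theorem \cite[Thm.\ 14.55A]{ONeill} bounds the lengths of timelike curves to the future of the first and to the past of the second. The region between them is compact.
\end{proof}

\section{Filling conical singularities with ordinary matter}\label{sec:fill}

In this section we replace a conical singularity by a smooth cylinder of matter. We work on the half-cylinder $x\le0$, $\phi\in\R/2\pi\mathbb Z$, with $h=dx^2+d\phi^2$ and $b=0$. It is identified with a punctured disc by $\zeta=e^{x+i\phi}$. The triple $(\lambda,\nu,\psi)=(\alpha x,0,0)$ describes a flat cone of angle $2\pi\alpha$.

All data may depend on a large parameter $T$, but constants depend neither on $T$ nor on the point. We are given smooth positive functions $\sigma,\alpha,\omega$ of $\tau\in(0,\infty)$ such that:
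\begin{enumerate}
\item[(H1)] $\sup\sigma\to0$ as $T\to\infty$, the values of $\alpha$ lie in a fixed compact subset of $(0,1)$, and
\[
\sigma^2\omega\le C,\qquad|\partial_\tau^j\sigma|\le C\sigma\omega^j,\qquad|\partial_\tau^j\alpha|\le C\omega^j\qquad(j=1,2).
\]
\end{enumerate}
We write $\tO(f)$ for a quantity bounded by $C|\log\sigma|^Cf$, and $f_1\ll f_2$ if $|f_1|\le C\sigma^cf_2$. In the latter case $\tO(|f_1|)=o(f_2)$ uniformly as $T\to\infty$. A quantity is \emph{negligible} if it is $O(\sigma^n)$ for every $n$. With $X:=(\log\sigma)^2$, we call $\{-X\le x\le0\}$ the \emph{collar} and $\{x\le-X\}$ the \emph{core}. We always take $T$ sufficiently large.

\subsection{A static cylinder}

For $r\le1$ define
\[
k(r):=1+\frac1{2-r},\qquad F(r):=\frac1\alpha+\sigma^2\int_0^r\frac{k^2+k_r}{1-2\sigma k}\,dr,
\]
where subscripts denote derivatives. Since $F_r\asymp\sigma^2$, there is a unique $\ell=\ell(\tau)\asymp\sigma^{-2}$ with $F(-\ell)=1$. Put
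\[
R(x):=\tfrac12\log(e^{2x}+e^{-2\ell}),\qquad N:=F(R),\qquad f:=k(R)R'.
\]
Then $-\ell<R\le1$, $1<N\le C$, $0<R'<1$ and $R''=2R'(1-R')$. Also $R'\ge1/2$ for $x\ge-\ell$. Our cylinder is
\begin{equation}\label{eq:profile}
\nu^0:=\log(\alpha N),\qquad\psi^0:=-\sigma\int_0^R\frac kF\,dr,\qquad\lambda^0:=2\psi^0-\int_x^0\frac{dx}N.
\end{equation}
It satisfies
\begin{equation}\label{eq:derivs}
(\nu^0)'=\frac{F_r(R)R'}N,\qquad(\psi^0)'=-\frac{\sigma f}N,\qquad(\lambda^0)'=\frac{1-2\sigma f}N.
\end{equation}

\begin{Lemma}[Properties of the cylinder]\label{lem:static}
Assume (H1).
\begin{enumerate}
\item The functions $\lambda^0-x$, $\nu^0$, $\psi^0$ are smooth in $(\tau,\zeta)$, including at $\zeta=0$.
\item $U[\lambda^0,\nu^0,\psi^0]=\diag(E,P_1,P_2,P_2)$, where
\[
E\asymp\sigma f',\qquad P_1\asymp P_2\asymp\sigma^2f',\qquad f'\ge(2-R)^{-2}R'.
\]
\item On the collar, for $i+j\le2$,
\[
\partial_\tau^j\partial_x^i(\lambda^0-\alpha x,\psi^0)=\tO(\sigma\omega^j),\qquad\partial_\tau^j\partial_x^i\nu^0=\tO(\sigma^2\omega^j).
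\]
\item For $x\le0$ and $j\le2$, the triple $\partial_\tau^j(\lambda^0-x,\nu^0,\psi^0)$ is $O(\sigma^{-C})$, and its $x$-derivative is $O(\sigma^{-C}R')$. Moreover $e^{2\lambda^0}\le CR'e^{-c\min(|x|,\ell)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We omit the superscript $0$.

(i) The function $R$ is smooth in $(\tau,|\zeta|^2)$ and equals $-\ell$ at $\zeta=0$. Hence $\nu$ and $\psi$ are smooth, and $N^{-1}-1$ is $|\zeta|^2$ times a smooth function of $(\tau,|\zeta|^2)$. Since $dx=d|\zeta|^2/(2|\zeta|^2)$, the function $\lambda-x$ is smooth too.

(ii) We have $1\le k\le2$, $k_r=(2-r)^{-2}\le1$ and $0<k_{rr}\le2k_r$. It follows that $2\sigma^2k_r\le F_{rr}\le C\sigma^2k_r$ and
\[
f'=2kR'(1-R')+k_rR'^2\ge k_rR'.
\]
Lemma \ref{lem:einstein} gives $U_{12}=0$, $P_1:=U_{11}=\lambda'\nu'-\psi'^2$ and $P_2:=U_{22}=N''/N-P_1$. Write $1-2\sigma f=(1-R')+(1-2\sigma k)R'$ and use $(1-2\sigma k)F_r=\sigma^2(k^2+k_r)$. Then
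\begin{align*}
N^2P_1&=(1-2\sigma f)F_rR'-\sigma^2f^2=F_rR'(1-R')+\sigma^2k_rR'^2,\\
N''&=2F_rR'(1-R')+F_{rr}R'^2.
\end{align*}
Both expressions are comparable to $\sigma^2f'$, and $N''\ge2N^2P_1$. As $N\ge1$, we get $P_1\le P_2\le N''$. Differentiating $N\lambda'=1-2\sigma f$ gives
\[
E:=U_{00}=-\lambda''-\psi'^2=2\sigma f'/N+P_1.
\]
Finally $(\lambda-2\psi)'=1/N$, so $(\lambda-2\psi)''=-\nu'(\lambda'-2\psi')$. Hence $U_{33}=\nu''+\nu'^2-P_1=P_2$.

(iii) For $-\ell\le r\le1$ and $j\le2$ we have $\partial_\tau^jF=O(\omega^j)$ and $\partial_\tau^jF_r=O(\sigma^2\omega^j)$. Also $F_{rr}(-\ell)=O(\sigma^6)$. Differentiating $F(-\ell)=1$ twice gives
\begin{equation}\label{eq:ell}
\partial_\tau^j\ell=O(\sigma^{-2}\omega^j),\qquad j\le2.
\end{equation}
On the collar, the derivatives $\partial_\tau^j\partial_x^i$ of $R-x=\frac12\log(1+e^{-2(x+\ell)})$ are therefore negligible multiples of $\omega^j$. The integrals defining $F(R)$ and $\psi$ extend over intervals of length at most $X$, which gives the bounds for $\nu$ and $\psi$. For $\lambda$, use $\lambda-\alpha x=2\psi-\alpha\int_x^0(e^{-\nu}-1)\,dx$.

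(iv) Both $R+\ell$ and $R'$ are functions of $x+\ell$ whose derivatives are $O(R')$. Moreover $R+\ell\le R'$ for $x\le-\ell$, and $R+\ell\le C\sigma^{-2}R'$ everywhere. We have
\begin{equation}\label{eq:N-1}
N-1=\int_0^{R+\ell}F_r(r-\ell)\,dr.
\end{equation}
By \eqref{eq:ell} and $\omega\le C\sigma^{-2}$, the functions $N-1$, $f$, $F_r(R)R'$ and their first two $\tau$-derivatives are thus $O(\sigma^{-C}R')$. By \eqref{eq:derivs}, this proves the bound on the $x$-derivative. The bound on the triple follows by integrating from $x=0$, since $\int_{-\infty}^0R'\,dx\le\ell+1$.

Lastly, $\lambda'\ge c$ everywhere, so $\lambda\le C-c|x|$. For $x\le-\ell$ we have $\lambda'\ge1-CR'$, and hence $\lambda\le C-c\ell+(x+\ell)$. As $R'\ge\frac12\min(1,e^{2(x+\ell)})$, the last claim follows.
\end{proof}

\subsection{The filling procedure}

Let $(\bar\lambda,\bar\nu,\bar\psi)$ be a smooth background on the half-cylinder, with associated quantities $\bar S,\bar V,\bar J$. Fix $\epsilon>0$. Let $\rho_*(\tau)$ and $q(\tau)$ be positive functions; they measure the density and the transverse pressure of the background. We assume the following.
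\begin{enumerate}
\item[(H2)] $(\bar\lambda,\bar\nu,\bar\psi)=\mathbf A+\mathbf c+\mathbf r$, where $\mathbf c=(\alpha x,0,0)$. The triple $\mathbf A=(A_1,A_2,A_3)$ depends only on $\tau$, with $A_1-A_2=O(1)$ and $\partial_\tau^j\mathbf A=O((1+\omega)^j)$ for $j=1,2$. The remainder $\mathbf r=(\lambda^\flat,\nu^\flat,\psi^\flat)$ satisfies
\[
\partial_\tau^j\nabla^i\mathbf r=O\big((1+\omega)^j(1+|x|)e^{2\alpha x}\big),\qquad i+j\le2.
\]
\item[(H3)] On the collar, $\bar S_{00},\bar S_{33}\ge c\rho_*$ and $(\bar S_{ij})\ge cq\,\Id$, and the spatial block of $\bar S$ is at most $\epsilon\bar S_{00}\Id$.
\item[(H4)] On the collar,
\[
\sigma(1+\omega^2)\ll\rho_*,\qquad|\bar J|^2+\sigma^2(\sigma+\omega+|\partial_\tau\bar\psi|)^2\ll\sigma q.
\]
In addition, either $\sigma(1+\omega^2)\ll q$, or else $\nu^\flat=\psi^\flat=0$ and $\sigma^2+\sigma\omega(1+\omega)\ll q$.
\end{enumerate}
No energy condition is imposed on the background in the core.

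Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[-1/2,\infty)$. We define the \emph{filled metric} by
\begin{equation}\label{eq:glue}
(\lambda,\nu,\psi):=\mathbf A+\mathbf c+\mathbf d+\chi\Big(\frac x{2X}\Big)\mathbf r,\qquad\mathbf d:=(1-\chi(x))(\lambda^0-\alpha x,\nu^0,\psi^0).
\end{equation}

\begin{Proposition}[Filling a cone]\label{prop:fill}
Assume (H1)--(H4) and let $T$ be large. The filled metric agrees with the background for $x\ge-1/2$ and extends smoothly across $\zeta=0$. It is $2\epsilon$-admissible everywhere, and
\begin{equation}\label{eq:bang}
S_{00}\ge c\min(\rho_*,1+\omega^2),\qquad\nu-\psi\le A_2-A_3+C.
\end{equation}
\end{Proposition}

\begin{proof}
Smoothness follows from Lemma \ref{lem:static}(i), because $e^{2\lambda}h=e^{2(\lambda-x)}|d\zeta|^2$. The bound on $\nu-\psi$ holds since $\nu^0$ and $\mathbf r$ are bounded and $\psi^0\ge-C$.

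\step{1}{The core} Here $(\lambda,\nu,\psi)=\mathbf A+(\lambda^0,\nu^0,\psi^0)+\chi(x/2X)\mathbf r$. The last term and its derivatives up to order two are negligible, and they are supported where $R'\ge1/2$. By Lemma \ref{lem:static}(iv), the quotient $V^2/R'$ is negligible, the first two $\tau$-derivatives of $\lambda,\nu,\psi$ are $O(\sigma^{-C})$, and $J=O(\sigma^{-C}R')$. Lemma \ref{lem:einstein} gives
\[
V^2S=\diag(E,P_1,P_2,P_2)+R'\cdot(\text{negligible}).
\]
By Lemma \ref{lem:static}(ii), the diagonal entries are at least $c\sigma^6R'$, so they dominate the error. Consequently $S\ge(1+\omega^2)\Id$, and the spatial block is at most $C\sigma S_{00}\Id$. These inequalities are invariant under rotations of $e_1,e_2$ and extend to $\zeta=0$ by continuity.

\step{2}{Density and pressures on the collar} Here the cutoff in front of $\mathbf r$ equals $1$, and $V=(1+\tO(\sigma))\bar V\asymp e^{\alpha x}$. The operator $U$ is the sum of a linear expression in second derivatives and a quadratic form in first derivatives, and $U[\mathbf c]=0$. Hence
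\[
U[\mathbf c+\mathbf r+\mathbf d]=U[\mathbf c+\mathbf r]+U[\mathbf c+\mathbf d]+\mathcal B(\nabla\mathbf r,\nabla\mathbf d)
\]
with $\mathcal B$ bilinear. By (H2) and Lemma \ref{lem:static}(iii), $U[\mathbf c+\mathbf r]=\tO(V^2)$ and $\mathcal B=\tO(\sigma V^2)$. For $x\le-1$, the term $U[\mathbf c+\mathbf d]$ is given by Lemma \ref{lem:static}(ii). For $x\ge-1$ it is $\tO(\sigma)$, and its $ij$ block is $\tO(\sigma^2)$. The terms with $\tau$-derivatives in $S_{00},S_{ij},S_{33}$ differ from those of the background by $\tO(\sigma\omega(1+\omega))$.

Let $S^\sharp$ be the block diagonal matrix obtained from $S$ by setting $S_{0i}=0$. We have shown
\[
S^\sharp=\bar S^\sharp+\mathbf 1_{\{x\le-1\}}V^{-2}\diag(E,P_1,P_2,P_2)+\tO(\sigma(1+\omega^2)).
\]
If $\nu^\flat=\psi^\flat=0$, then $U_{ij}[\mathbf c+\mathbf r]=0$, and $\mathcal B_{ij}$ only pairs $\lambda^\flat$ with the $\nu$-component of $\mathbf d$. The error in the $ij$ block then improves to $\tO(\sigma^2+\sigma\omega(1+\omega))$.

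In both cases of (H4), the error thus lies between $\pm o(1)\bar S^\sharp$ by (H3). Since $0<P_1,P_2\le C\sigma E$, the spatial block of $S$ is at most $2\epsilon S_{00}\Id$, and
\begin{equation}\label{eq:lower}
S_{00},S_{33}\ge c\rho_*,\qquad(S_{ij})\ge cq\,\Id,\qquad V^2S_{00}\ge c\sigma X^{-2}.
\end{equation}
The last bound comes from $E\ge c\sigma X^{-2}$ for $x\le-1$, and from $\rho_*\ge c\sigma$ for $x\ge-1$.

\step{3}{The energy flux on the collar} The formula for $J$ and Lemma \ref{lem:static}(iii) give
\[
J-\bar J=\tO\big(\sigma\omega+\sigma^2(1+\omega)+\sigma|\partial_\tau\bar\psi|\big).
\]
Hence $|J|^2\ll\sigma q$ by (H4). By \eqref{eq:lower}, $\sum_iS_{0i}^2=V^{-2}|J|^2=o(qS_{00})$, and therefore $S$ is positive definite.
\end{proof}

\section{Future complete closed universes}\label{sec:complete}

We now prove Theorem \ref{thm:A}. The starting point is a Bianchi III dust solution over a hyperbolic orbifold. We perturb it so that the pressures become positive, the density decays slightly more slowly, and five of the cone angles open slowly. We then fill these five cones and study the result as $\tau\to\infty$ and $\tau\to0$.

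\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:algebra}, it suffices to construct for each small $\epsilon$ a $2C_0\epsilon$-admissible metric with properties (i)--(iv), where $C_0$ is an absolute constant. We use the conventions of Section \ref{sec:fill} with
\begin{gather*}
\delta:=\frac{\tau}{(1+\tau)(T+\tau)},\qquad\eta:=\delta^{1/2},\qquad\xi:=\delta^{4/5},\qquad\sigma:=\delta^{9/10},\\
\alpha:=\tfrac12-\eta,\qquad\omega:=\tau^{-1},\qquad\rho_*:=\tau^{-2}+\tau^{-1}+\xi,\qquad q:=\tau^{-2}+\delta^{3/2}.
\end{gather*}
We have $\delta\le\min(\tau,T^{-1})$ and $\partial_\tau^j\delta^a=O(\delta^a\tau^{-j})$ for fixed $a$. So (H1) holds. Since $\delta^{3/4}/\tau\le q$, we also have
\begin{equation}\label{eq:gaps}
\xi/\tau+\xi^2+\eta/\tau^2\ll q\le\rho_*,\qquad\sigma+\eta^2+\eta/\tau\ll\rho_*.
\end{equation}

\step{1}{The base} We may assume that the action is effective. Then $B=\Sigma/S^1$ is a closed orientable $2$-orbifold. Choose a conformal structure on $B$, mark five regular points, and declare them to be cone points of order two. The new orbifold has Euler characteristic at most $2-5/2<0$. It is therefore conformal to a compact quotient $\mathbb H^2/\Gamma$, whose metric we denote by $h$. Near the original cone points of $B$ we work in orbifold charts; smooth objects in these charts pull back to smooth objects on $\Sigma$.

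Near a marked point, $h=4(1-|z|^2)^{-2}|dz|^2$ modulo $z\mapsto-z$. For a small fixed $z_0>0$, the function $\zeta=(z/z_0)^2=e^{x+i\phi}$ is a holomorphic coordinate on $B$, and
\begin{equation}\label{eq:h}
h=\frac{z_0^2e^x}{(1-z_0^2e^x)^2}(dx^2+d\phi^2).
\end{equation}
We take the five discs $\{|\zeta|\le1\}$ disjoint and call the closure of their complement the \emph{exterior}. Choose a connection form $\theta$ on $\Sigma$ which is closed over a neighborhood of the discs.

Let $Q(t)=\frac t2\log\frac{t+1}{t-1}-1>0$ be the Legendre function of the second kind of degree one, and set
\[
w:=2\sum_oQ(\cosh\mathrm{dist}(\cdot,o)),
\]
where $o$ runs over the points of $\mathbb H^2$ above the marked points. The summands and their derivatives decay like $e^{-2\,\mathrm{dist}}$, while a ball of radius $s$ contains $O(e^s)$ such points. Hence $w$ descends to $B$, and away from the marked points it is smooth with
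\[
\Delta w=2w,\qquad w\ge c.
\]
In a disc, the singular summand is $-\frac{1+|z|^2}{1-|z|^2}\log|z|^2-2$, and the rest is smooth and even in $z$. Thus
\begin{equation}\label{eq:w}
w=-x+\mathrm{const}+O((1+|x|)e^x),
\end{equation}
with the same bound for the $(x,\phi)$-derivatives of the remainder. In particular $w=\tO(1)$ on the exterior and on the collars.

\step{2}{A homogeneous model} Put
\[
u:=\coth(\tau/2),\qquad L:=\tfrac\tau2u-1,\qquad y:=\dot L/L.
\]
Direct differentiation gives
\begin{equation}\label{eq:dust}
-2\dot u=u^2-1=2(\dot y+y^2).
\end{equation}
The function $L$ is positive and increasing, $y=2/\tau+O(\tau)$ as $\tau\to0$, and $\tau y\to1$ as $\tau\to\infty$. So $y\asymp1/\tau$. By \eqref{eq:dust}, the function $L\sinh^2(\tau/2)(u-y)$ has derivative $L\sinh^2(\tau/2)$. It tends to $0$ as $\tau\to0$, so $u>y$. It follows that
\begin{equation}\label{eq:ydot}
\dot y+uy=\tfrac12(u^2-1)+y(u-y)\asymp\tau^{-2}+\tau^{-1}.
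\end{equation}
Let $Y:=y+\xi\le2u$, and define $A,\Psi$, up to additive constants, by
\[
\dot A=u+(1-3\epsilon)Y,\qquad\dot\Psi=(1-2\epsilon)Y.
\]
Take $(\lambda,\nu,\psi)=(A,A,\Psi)$ with $K=-1$, and ignore the terms involving $b$ for now. Lemma \ref{lem:einstein} and \eqref{eq:dust} give $S=\diag(\rho^h,p^h,p^h,p_3^h)$ with
\begin{align*}
\rho^h&=u^2-1+(2-6\epsilon)uY-\epsilon(2-5\epsilon)Y^2,\\
p_3^h&=2\epsilon(\dot Y+uY)-\epsilon^2Y^2,\\
p^h&=\tfrac32\epsilon(u^2-1)+\epsilon(1-4\epsilon)y^2+O(\xi/\tau+\xi^2).
\end{align*}
For small $\epsilon$ and large $T$, we conclude from \eqref{eq:gaps} and \eqref{eq:ydot} that
\begin{equation}\label{eq:hom}
\rho^h\asymp\rho_*,\qquad p_3^h\asymp\epsilon\rho_*,\qquad c\epsilon\tau^{-2}-o(q)\le p^h\le C\epsilon\tau^{-2}+o(q),
\end{equation}
with absolute constants.

\step{3}{Opening the cone angles} At late times the error in $p^h$ exceeds the main term. We correct this by taking, relative to the hyperbolic metric $h$, the background
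\[
(\bar\lambda,\bar\nu,\bar\psi):=(A+\eta w,A,\Psi).
\]
We compute on the exterior and on the collars, still ignoring $b$. The static contributions to $\bar S_{00}$ and $\bar S_{33}$ are $\mp e^{-2\eta w}(1+2\eta w)=\mp1+\tO(\eta^2)$. As $1\le\dot A\le C(1+1/\tau)$, we get from \eqref{eq:gaps}
\[
|\bar S_{00}-\rho^h|+|\bar S_{33}-p_3^h|=\tO(\eta^2+\eta/\tau+\eta/\tau^2)\ll\rho_*.
\]
Next, $\bar S_{ij}=\bar p\,h_{ij}$ with $\bar p=p^h-\dot A\dot\eta w-\ddot\eta w-\dot\eta^2w^2$. Since
\[
-\dot\eta=\frac\eta{2(T+\tau)}-\frac\eta{2\tau(1+\tau)},
\]
this gives
\[
\bar p=p^h+\frac{\dot Aw\eta}{2(T+\tau)}+\tO(\eta/\tau^2).
\]
The middle term is at least $c\delta^{3/2}$, and it is $\tO(\eta/\tau+\eta/\tau^2)\ll\rho_*$. By \eqref{eq:hom}, the inequalities of (H3) hold on the exterior and on the collars, with $C_0\epsilon$ in place of $\epsilon$ for an absolute constant $C_0$. From now on, other constants may depend on $\epsilon$.

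Finally $\bar J=\dot\eta\,dw$. Measuring with $h$ on the exterior and with $dx^2+d\phi^2$ on the discs, we have
\begin{equation}\label{eq:Jbar}
|\bar J|^2\le C\delta\tau^{-2}\ll\sigma q.
\end{equation}
On the exterior $\bar V\asymp1$, so it follows that $\bar S\ge cq\,\Id$ there.

\step{4}{The global metric} On a disc, absorb the conformal factor in \eqref{eq:h} into $\bar\lambda$. This changes neither $\bar S$ nor the one-form $\bar J$. By \eqref{eq:w}, hypothesis (H2) holds with
\[
A_1=A+\log z_0+\mathrm{const}\cdot\eta,\qquad A_2=A,\qquad A_3=\Psi,\qquad\nu^\flat=\psi^\flat=0.
\]
Hypothesis (H4), in its second alternative, follows from \eqref{eq:gaps}, \eqref{eq:Jbar}, $\sigma\le\xi\le\eta$ and $(\sigma+\omega+|\dot\Psi|)^2\le Cq$. We now fix $T$ large. Proposition \ref{prop:fill} gives a smooth $2C_0\epsilon$-admissible metric over each disc, equal to the background near the boundary. Together with the background over the exterior, this defines a smooth metric \eqref{eq:ansatz} on $(0,\infty)\times\Sigma$.

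It remains to include the terms involving $b$, which are supported in the exterior. By Lemma \ref{lem:einstein} they are $O(\Pi+\Pi^2)$, where $\Pi:=e^{2\Psi-A}$. The logarithmic derivative $\dot\Pi/\Pi=(1-\epsilon)Y-u$ is at least $-2\epsilon/\tau-C$ for $\tau\le1$, and at most $C/\tau-1/2$ for $\tau\ge1$. If $\Pi(1)\le1$, it follows that
\[
\Pi+\Pi^2\le C\Pi(1)\tau^{-2}\le C\Pi(1)q.
\]
No previous estimate depends on the additive constant in $\Psi$, so we can make $\Pi(1)$ as small as we like. Since $\bar S\ge cq\,\Id$ on the exterior, $g$ is then $2C_0\epsilon$-admissible everywhere.

\step{5}{Late-time behavior} We claim that, uniformly in space as $\tau\to\infty$,
\begin{equation}\label{eq:late}
\dot\nu=1+o(1),\qquad\dot\psi=o(1),\qquad\dot\lambda\ge1-o(1).
\end{equation}
We have $\dot A\to1$, $\dot A_1\to1$ and $\dot\Psi\to0$. On the exterior and on the collars the claim follows from Lemma \ref{lem:static}(iii). In the cores, the last term of \eqref{eq:glue} has negligible $\tau$-derivative. So we must show that $\dot\nu^0,\dot\psi^0=o(1)$ and $\dot\lambda^0\ge-o(1)$.

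For large $\tau$ we have $\eta\asymp\tau^{-1/2}$, $\sigma\asymp\tau^{-9/10}$ and $-\dot\sigma\asymp\sigma/\tau$. Now
\[
F_\tau(r)=\frac{\dot\eta}{\alpha^2}+\dot\sigma\int_0^r\partial_\sigma F_r\,dr,\qquad\partial_\sigma F_r\asymp\sigma.
\]
Using $\sigma^2\le\eta$ when $r\ge0$, we obtain
\begin{equation}\label{eq:Ftau}
|F_\tau(r)|\le\frac C\tau,\qquad F_\tau(r)\ge\frac{c\sigma^2|r|-C\eta}\tau\qquad(-\ell\le r\le1).
\end{equation}
Since $\dot R=-\dot\ell(1-R')$, estimate \eqref{eq:ell} gives
\begin{equation}\label{eq:Ndot}
\dot N=F_\tau(R)+O\big((1-R')/\tau\big).
\end{equation}
Thus $\dot\nu^0=O(1/\tau)$. Differentiating \eqref{eq:profile}, we also find
\[
\dot\psi^0=O(\sigma\ell/\tau)=O(\tau^{-1/10}),\qquad\dot\lambda^0=2\dot\psi^0+\int_x^0\frac{\dot N}{N^2}\,dx.
\]
We estimate the integral of the negative part of $\dot N$. On $x\le-\ell$, differentiating \eqref{eq:N-1} gives $\dot N=O(R'/\tau)$, which has integral $O(1/\tau)$. On $-\ell\le x\le0$, the error term in \eqref{eq:Ndot} also has integral $O(1/\tau)$. There $|R-x|\le1$, so by \eqref{eq:Ftau} the negative part of $F_\tau(R)$ is at most $C\eta/\tau$ and is supported in $|x|\le C\eta/\sigma^2$. Altogether,
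\[
\int_x^0\frac{\dot N}{N^2}\,dx\ge-\frac C\tau\Big(1+\frac{\eta^2}{\sigma^2}\Big)\ge-C\tau^{-1/5}.
\]
This proves \eqref{eq:late}.

\step{6}{Future completeness} Write $g=n^2d\tau^2-g_\tau$, with $n=e^{\nu-\psi}$ and $g_\tau=e^{2\lambda-2\psi}h+e^{2\psi}\theta^2$. By \eqref{eq:late}, and by continuity on the five axes,
\[
\dot n/n=1+o(1),\qquad\partial_\tau g_\tau\ge-o(1)g_\tau
\]
uniformly on $\Sigma$. In particular $n\ge e^{(1-o(1))\tau}$.

Consider a future inextendible causal geodesic with affine parameter $s$ and spatial velocity $v$. Along it $\tau\to\infty$. Put $\mathcal E:=n^2\,d\tau/ds>0$. The geodesic equation and the inequality $g_\tau(v,v)\le n^2(d\tau/ds)^2$ give
\[
\frac{d\mathcal E}{ds}=n\dot n\Big(\frac{d\tau}{ds}\Big)^2-\frac12\partial_\tau g_\tau(v,v)\le(1+o(1))\,\mathcal E\,\frac{d\tau}{ds}.
\]
Hence $\mathcal E\le e^{(1+o(1))\tau}$, and $ds/d\tau=n^2/\mathcal E\ge e^{(1-o(1))\tau}$. Thus $s\to\infty$, which proves (i).

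The logarithmic $\tau$-derivative of the volume element of $g_\tau$ is $2\dot\lambda-\dot\psi\ge2-o(1)$, and it equals $n$ times the mean curvature. Together with (i) and Lemma \ref{lem:maximal}, this proves (ii).

\step{7}{The big bang and inextendibility} The function $A-\Psi$ is increasing, since its derivative is $u-\epsilon Y$. By \eqref{eq:bang} and the estimates on the exterior, $n$ is bounded and $S_{00}\ge c\tau^{-2}$ for $\tau\le1$. The first fact bounds the lengths of timelike curves in this region. Both together give $|\Scal|\ge c\tau^{-2}$ by Lemma \ref{lem:algebra}. This proves (iii).

Suppose that $M$ has a proper $C^2$-extension. In a convex neighborhood of a boundary point, join a point of $M$ to that boundary point by a broken timelike geodesic, whose segments may have either time orientation. The segment on which it first leaves $M$ yields a timelike geodesic of finite length, inextendible in $M$, along which $\Scal$ is bounded. It cannot be future-directed by (i), and it cannot be past-directed by (iii). This proves (iv).
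\end{proof}

\section{Eternal expansion in every topology}\label{sec:all}

Theorem \ref{thm:B} follows by applying Proposition \ref{prop:fill} to a Friedmann universe over a hyperbolic cone manifold.

\begin{proof}[Proof of Theorem \ref{thm:B}]
By a theorem of Myers \cite{Myers}, $\Sigma$ contains a knot $\mathcal K$ whose complement has a complete hyperbolic metric of finite volume. By Thurston's hyperbolic Dehn filling theorem \cite[Thm.\ 5.8.2]{Thurston}, for a sufficiently large integer $m\ge2$ there is a hyperbolic cone metric $g_0$ on $\Sigma$ with singular locus $\mathcal K$ and cone angle $2\pi/m$. On a tube $\{s\le s_0\}$ in the interior of $W$ it has the form
\[
g_0=ds^2+m^{-2}\sinh^2s\,d\phi^2+\cosh^2s\,dz^2,
\]
where $\phi\in\R/2\pi\mathbb Z$ and $(\phi,z)$ is identified with $(\phi+\phi_0,z+l)$ for some constants $\phi_0,l$.

By Lemma \ref{lem:algebra}, it suffices to construct a $2\epsilon$-admissible metric for each small $\epsilon$. Put
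\[
\beta:=\tfrac12(1+3\epsilon)\le1,\qquad a(\tau):=\sinh(\beta\tau)^{1/\beta},\qquad\bar g:=a^2(d\tau^2-g_0).
\]
This is the Friedmann solution with equation of state $p=\epsilon\rho$. In the tube, define $x\le0$ by $\tanh(s/2)=e^{x/m}\tanh(s_0/2)$. Then $\bar g$ has the form \eqref{eq:ansatz} with $h=dx^2+d\phi^2$, $\theta=dz$ and
\[
e^{\bar\lambda}=m^{-1}a^2\sinh s\cosh s,\qquad e^{\bar\nu}=a^2\cosh s,\qquad e^{\bar\psi}=a\cosh s.
\]
We have $\bar J=0$ and $\bar S=3\sinh^{-2}(\beta\tau)\,\diag(1,\epsilon,\epsilon,\epsilon)$. Choose
\[
\alpha:=\frac1m,\qquad\omega:=1+\frac1\tau,\qquad\sigma:=\frac{\tau e^{-4\tau}}{T(1+\tau)},\qquad\rho_*:=q:=\sinh^{-2}(\beta\tau).
\]
Hypotheses (H1) and (H3) are immediate. The functions $\log\cosh s$ and $\log\sinh s-x/m$ are smooth functions of $e^{2x/m}\in[0,1]$. So (H2) holds with $\mathbf A=(2\log a+\mathrm{const},2\log a,\log a)$. Finally $q\ge c\omega^2e^{-2\tau}\ge c\omega^2\sigma^{1/2}$, so $\sigma(1+\omega^2)\ll q$. As $\partial_\tau\bar\psi=O(\omega)$, hypothesis (H4) holds in its first alternative.

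We apply Proposition \ref{prop:fill} on the cover of the tube with $z\in\R$. The functions \eqref{eq:glue} are independent of $\phi$ and $z$, so the filled metric descends to the tube and joins smoothly to $\bar g$. The charts $(\zeta,z)$ along $\mathcal K$ define a smooth structure on the topological manifold $\Sigma$, which is diffeomorphic to the given one. We obtain a smooth $2\epsilon$-admissible metric on $(0,\infty)\times\Sigma$ satisfying (ii).

By \eqref{eq:bang} and Lemma \ref{lem:algebra}, $|\Scal|\ge c\tau^{-2}$ for $\tau\le1$, which gives (i). Outside the tube, the comoving curves are geodesics of $\bar g$, and they are future complete since $\int_1^\infty a\,d\tau=\infty$. Lemma \ref{lem:maximal} then excludes maximal Cauchy surfaces, which proves (iii).
\end{proof}

\end{document}
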